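# The Price of Security in Stochastic Control Systems: Optimal Defenses Against Arbitrary Data-Injection Attacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear Gaussian plant is controlled for $T$ steps while an attacker injects data into some of its sensors and actuators. The attack may be any causal strategy. The defense may be any randomized controller together with any detector. This work determines how much quadratic cost must be given up to be secure. Apart from degenerate cases, the answer is of order $\sqrt T$, $T^{2/3}$, $T$, or at least $T^2$, and finite-dimensional algebraic tests decide which. The $T^{2/3}$ class is the one that calls for persistent watermarking. For this class we find the tradeoff between the cost of the defense and the damage of undetected attacks, including its exact constant.

## 1 Introduction

Noise gives an attacker room to hide. Bai, Pasqualetti and Gupta [1] quantified this for actuator attacks, without restricting the detector. They also found that, for right-invertible plants, the attacker needs to know only the nominal control input. Their controller, however, does nothing to obstruct the attacker. It could instead randomize its commands and check that the measurements respond. Doing so costs performance even when nobody is attacking.

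The designer's question is therefore a joint one. Over all controllers and detectors, what is the least cost of the defense plus the damage that can still go undetected? We call this quantity the *price of security*, and we determine it for partially observed multivariable plants under combined sensor and actuator attacks.

**Related work** One line of research continues [1] by optimizing attacks under divergence or likelihood criteria [2,3,4]. A saddle point between an attacker and a detector is found in [5] for a vehicle misguidance model. The role of zeros in unbounded stealthy attacks is well understood [6,7].

A second line studies active defense. Mo and Sinopoli [8] introduced a random excitation, or watermark, against replay attacks. They also noticed that an unstable LQG compensator exposes a replay by itself. Watermarks have since been optimized for particular attack models and detection criteria [9,10,11]. A lower bound on control energy for a class of learning-based attacks appears in [12].

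The closest work is that of Satchidanandan and Kumar [13]. They show that watermarking forces an *arbitrary* undetected sensor attack to have zero average power. Their results cover single-input single-output plants, and fully observed plants under a rank condition on the input matrix. General plants are treated in [14,15] for prescribed attack models, and [14] points out the gap between general plants and general attacks. Our detector follows [13] in pairing a covariance test with a watermark correlation test. To our knowledge, neither a converse over all defenses nor the optimal growth rate of the undetected damage was known, even for scalar plants.

**Contributions** There are three.

First, we classify systems by their price of security, which is of order $\sqrt T$, $T^{2/3}$, $T$, or at least $T^2$ (Theorem 12). In particular, we obtain a necessary and sufficient condition for a general plant to be securable against arbitrary attacks at a vanishing cost per step. One secret input can protect any number of compromised sensors. The exponents recall the classification of partial monitoring games [16], although the model and proofs differ.

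Second, we solve the watermarking problem to first order. With a budget $R$, where $1\ll R\ll T$, the smallest damage that can be guaranteed is
$$
(1+o(1))\,\big[\Phi^{-1}(1-\alpha)+\Phi^{-1}(1-\beta)\big]\,\frac{\kappa T}{\sqrt R}.
$$
Here $\alpha$ and $\beta$ are the false alarm and miss probabilities, and $\kappa$ is the value of a convex interpolation problem (Corollary 10).

Third, we identify optimal strategies. A Gaussian moving-average watermark, generated independently of the data, comes arbitrarily close to this constant. Nonlinear, adaptive and non-Gaussian defenses therefore gain nothing to first order. The key step is to show that every causal attack that passes a whiteness test is described, in the limit, by a positive real function (Lemma 6).

**Paper organization** Section 2 formulates the problem. Section 3 introduces the subspaces and the constant that govern the answer. Section 4 proves the main results. Section 5 gives examples, and Section 6 concludes. Two longer proofs are in the appendices.

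## 2 Problem Formulation

**Notation:** Let $n$ be the state dimension and $N=T+n$. Signals are indexed by $1\le k\le N$ and are zero elsewhere, and $x_i^j=(x_i,\dots,x_j)$. The inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$ sum over $1\le k\le N$. A subscript $T$ restricts the sum to $k\le T$. We write $|\cdot|$ for the Euclidean or induced norm, $\Pi_{\mathcal V}$ for the orthogonal projection onto $\mathcal V$, and $\Phi$ for the standard normal distribution function.

A causal filter is a real matrix power series $F=\sum_{j\ge0}F_j\lambda^j$ in the unit delay $\lambda$. It is *strictly causal* if $F_0=0$, and *stable* if it is rational with no pole in $|\lambda|\le1$. We set $\mathbf T_m(F)=[F_{i-j}]_{0\le i,j<m}$, a block lower triangular matrix. Then $\|F\|_\infty=\sup_{|\lambda|<1}|F(\lambda)|=\sup_m|\mathbf T_m(F)|$.

Limits are taken as $T\to\infty$. The symbols $o_P,O_P$ refer to convergence and boundedness in probability, and $\asymp$ means equality up to positive constant factors.

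**Process:** The plant is
$$
x_{k+1}=Ax_k+B\tilde u_k+w_k,\qquad y_k=Cx_k+v_k .
$$
Its cost is $\sum_{k\le T}(x_k^\top Q_xx_k+\tilde u_k^\top Q_u\tilde u_k)+x_{T+1}^\top Xx_{T+1}$, where $Q_x,Q_u\succ0$ and $X$ is the stabilizing solution of the control Riccati equation.

**Assumption 1.** The pair $(A,B)$ is stabilizable and $(A,C)$ is detectable. The noises are independent, centered, i.i.d. Gaussian sequences with positive definite covariances $\Sigma_w,\Sigma_v$. The initial state is independent of them and has law $\mathcal N(0,P)$, where $P$ is the steady-state prediction error covariance.

Choose output and input coordinates so that $CPC^\top+\Sigma_v=I$ and $B^\top XB+Q_u=I$. Define
$$
K=PC^\top,\quad L=-B^\top XA,\quad A_K=A(I-KC),\quad L_K=L(I-KC),\quad A_c=A_K+BL_K .
$$
The matrices $A_K$ and $A+BL$ are Schur stable. The state matrix $A_c$ of the LQG compensator need not be.

The Kalman filter driven by the true signals is
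$$
z_k=y_k-C\hat x_k,\qquad \hat x_{k+1}=A(\hat x_k+Kz_k)+B\tilde u_k,\qquad \hat x_1=0 .
$$
Whatever the inputs, $z$ is the same function of $(x_1,w,v)$, and it is i.i.d. $\mathcal N(0,I)$.

**Attack model:** Three subspaces describe the attacker. The controller receives $\tilde y_k=y_k+d^y_k$ with $d_k^y\in\mathcal Y$. It then issues $u_k$, and the plant receives $\tilde u_k=u_k+d^u_k$ with $d_k^u\in\mathcal U$.

The attacker reads all of $y_k$. It reads $u_k$ modulo a subspace $\mathcal S$ of *secret* input directions. Thus it sees $(I-SS^\top)u_k$, where the columns of $S$ are an orthonormal basis of $\mathcal S$. Each injection is an arbitrary measurable function of what has been read so far and of private randomness $\xi$.

**Defense model:** The command $u_k$ is an arbitrary measurable function of $\tilde y_1^k$ and private randomness $\omega$. At time $N$, a measurable function of $(\tilde y_1^N,\omega)$ decides whether to raise an alarm. The $n$ extra steps allow actuator injections to reach the sensors. The variables $\omega$, $\xi$ and $(x_1,w,v)$ are independent. The attacker knows the defense, but not $\omega$.

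For any defense, define
$$
\tilde z_k=\tilde y_k-C\bar x_k,\qquad \bar x_{k+1}=A(\bar x_k+K\tilde z_k)+Bu_k,\qquad e_k=u_k-L(\bar x_k+K\tilde z_k),
$$
with $\bar x_1=0$. This is only a change of variables. A defense amounts to choosing $e_k$ as a function of $(\tilde z_1^k,\omega)$, and the alarm as a function of $(\tilde z,\omega)$. We write $\mathbb P_0$ for the law without an attack, under which $\tilde z=z$.

**Performance metric:** By the usual completion of squares, the expected cost of square-integrable inputs exceeds the LQG optimum by the expectation of the loss
$$
\sum_{k\le T}|\tilde u_k-L(\hat x_k+Kz_k)|^2 .
$$
Write $\tilde u_k-L(\hat x_k+Kz_k)=e_k+q_k$. The loss then splits as
$$
\underbrace{\|e\|_T^2}_{\text{effort}}\;+\;\underbrace{\|q\|_T^2+2\langle e,q\rangle_T}_{\text{damage}} .
$$
The effort is the loss that the controller knowingly accepts. The damage is the remainder, and it vanishes without an attack.

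Fix $\alpha,\beta\in(0,\frac12)$ and put $\gamma=\Phi^{-1}(1-\alpha)+\Phi^{-1}(1-\beta)$.

**Definition 1 (Price of security).** A pair $(R,D)$ of nonnegative numbers is *achievable* if some defense satisfies

1. $\mathbb P_0(\text{no alarm and effort}\le R)\ge1-\alpha$;
2. $\mathbb P(\text{no alarm and damage}>D)\le\beta$ under every attack.

Let $D_T(R)$ be the infimum of such $D$. The *price of security* is $J_T=\inf_R\,(R+D_T(R))$.

**Problems considered in the paper:** How does $J_T$ grow with $T$? When a persistent watermark is needed, what is $D_T(R)$, and which defense attains it?

## 3 Forgeable Directions in Stochastic Systems

Put $a=\tilde z-z$ and $\Delta=\hat x-\bar x$. Subtracting the two filters gives $\Delta_1=0$ and
$$
a_k=C\Delta_k+d_k^y,\qquad \Delta_{k+1}=A(\Delta_k-Ka_k)+Bd_k^u,\qquad q_k=d^u_k-L(\Delta_k-Ka_k). \tag{1}
$$
With input $d=(d^y,d^u)$, this system has state matrix $A_K$. Hence $a=Vd$ and $q=V_qd$ for stable filters $V,V_q$ that do not depend on the defense. A finite or infinite sequence of the form $Vd$ is called *feasible*.

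An *unstable zero* is a complex number $\varrho$ with $|\varrho|\ge1$ such that
$$
\varrho x=Ax+Bd^u,\qquad Cx\in\mathcal Y,\qquad d^u\in\mathcal U
$$
has a nonzero solution $(x,d^u)$, the subspaces being complexified. This includes the case in which $V$ is not left invertible.

Setting $d^y=-Cx$ shows that $\varrho$ is an unstable zero exactly when $V(1/\varrho)d=0$ for some $d\ne0$. In that case
$$
V_q(1/\varrho)d=d^u-Lx\ne0, \tag{2}
$$
since otherwise $\varrho$ would be an eigenvalue of $A+BL$.

**Proposition 1 (Damage filter).** *Suppose there is no unstable zero. Then $\|d\|_T=O(\|a\|)$ uniformly over attacks. Moreover, $q_k=(Ga)_k$ for $k\le T$, where $G=\sum_{j\ge-n}G_j\lambda^j$ is a fixed filter with exponentially decaying coefficients.*

*Proof.* Take the Smith form of $V$ over the principal ideal domain of stable functions [17]. Since $V(\lambda)$ is injective for $0<|\lambda|\le1$, the invariant factors are powers of $\lambda$. Every minor of $V$ is a polynomial of degree at most $n$ divided by $\det(I-\lambda A_K)$, so the exponents are at most $n$. Hence $V^-V=\lambda^nI$ for a stable $V^-$. Then $d=\lambda^{-n}V^-a$, and we take $G=\lambda^{-n}V_qV^-$. ∎

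Call $v$ *forgeable* if $(v,0,0,\dots)$ is feasible, and let $\mathcal V$ be the space of such vectors. By superposition, the attacker can produce any $\mathcal V$-valued sequence $a$ causally. The restriction of $G$ to $\mathcal V$ does not depend on the choice of $V^-$.

To compute $\mathcal V$, let $\mathcal W_j$ be the set of states of (1) from which $a$ can be held at zero for $j$ steps:
$$
\mathcal W_0=\mathbb R^n,\qquad \mathcal W_{j+1}=\{x: Cx\in\mathcal Y,\ Ax\in\mathcal W_j+B\mathcal U\}.
$$
This decreasing sequence is constant from $j=n$ on. Therefore
$$
\mathcal V=\{v\in\mathcal Y:AKv\in\mathcal W_n+B\mathcal U\},
$$
and $v\in\mathcal V$ as soon as the sequence $(v,0,\dots,0)$ of length $n+1$ is feasible.

We next describe what the attacker knows. Split the effect of $e$ into a secret part $s$ and a public part $t$ by
$$
Ss_k+t_k=e_k+L_K\chi_k,\qquad S^\top t_k=0,\qquad \chi_{k+1}=A_K\chi_k+BSs_k,\qquad\chi_1=0. \tag{3}
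$$
Let $r_k=z_k+C\chi_k$, and define the stable filters
$$
H=\lambda C(I-\lambda A_K)^{-1}BS,\qquad M=S-\lambda L_K(I-\lambda A_K)^{-1}BS .
$$
The series $M^+=(S^\top M)^{-1}S^\top$ is a causal left inverse of $M$, possibly unstable. We have
$$
r=z+Hs,\qquad e=Ms+t,\qquad s=M^+e,\qquad t=(I-MM^+)e. \tag{4}
$$

**Proposition 2 (Information of the attacker).** *When it chooses $d_k^y$, the attacker's information is equivalent to $(r_1^k,t_1^{k-1},\xi)$. When it chooses $d^u_k$, it also knows $t_k$. In particular, $a_k$ is a function of $(r_1^k,t_1^{k-1},\xi)$.*

*Proof.* Let $x^\circ=\bar x-\chi$ and $f_k=x_k^\circ+K(r_k+a_k)$. Substitution gives
$$
y_k=C(x_k^\circ+\Delta_k)+r_k,\qquad u_k=Lf_k+Ss_k+t_k,\qquad x^\circ_{k+1}=(A+BL)f_k+Bt_k .
$$
By induction, either set of data determines $x^\circ_k$ and $\Delta_k$. The first identity then converts between $y_k$ and $r_k$. The second converts between $(I-SS^\top)u_k$ and $t_k$. ∎

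Let $\mathcal C$ be the reachable subspace of $(A_K,BS)$. The columns of $H_1,\dots,H_n$ span $C\mathcal C$.

Let $\mathcal X$ be the largest $A_c$-invariant subspace with $L_K\mathcal X\subseteq\mathcal S$. It consists of the compensator modes that do not appear in the public commands. Let $\mathcal X_u\subseteq\mathcal X$ be the spectral subspace of eigenvalues of modulus greater than one, and let $A_u=A_c|_{\mathcal X_u}$.

On $\mathcal X$ we have $A_c\equiv A_K$ modulo $\mathcal C$. So for $x\in\mathcal X_u$ we get $x\equiv A_K^jA_u^{-j}x\to0$ modulo $\mathcal C$, which shows that $\mathcal X_u\subseteq\mathcal C$. This yields two nested subspaces,
$$
\mathcal V_2=\mathcal V\cap(C\mathcal C)^\perp\ \subseteq\ \mathcal V_1=\mathcal V\cap(C\mathcal X_u)^\perp .
$$
No secret signal reaches $\mathcal V_2$, and no hidden unstable mode reaches $\mathcal V_1$.

Finally, a causal filter $F$ is *positive real* if it is analytic in $|\lambda|<1$ and $F(\lambda)+F(\lambda)^*\succeq0$ there. Put $\Sigma_0(F)=F_0+F_0^\top$, and $\Sigma_j(F)=\Sigma_{-j}(F)^\top=F_j$ for $j\ge1$. By the Carathéodory–Toeplitz theorem, $F$ is positive real if and only if every finite block Toeplitz matrix $[\Sigma_{i-j}(F)]$ is positive semidefinite. In that case $|\Sigma_j(F)|\le2\operatorname{tr}F_0$ for all $j$.

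The quantity
$$
\mathcal D(F)=\sum_{i,j}\operatorname{tr}\big(G_i\Sigma_{j-i}(F)G_j^\top\big)\ge0
$$
is the power of $Ga$ when $a$ has autocovariance $\Sigma_j(F)$. The constant in our main result is
$$
\kappa=\sup\big\{\mathcal D(F):\ F\text{ positive real},\ \operatorname{range}F_0\subseteq\mathcal V,\ FH=YM,\ Y\text{ strictly causal},\ \|Y\|_\infty\le1\big\}. \tag{5}
$$
The objective is linear and the constraints are convex in $(F,Y)$.

## 4 Fundamental Performance Limitations

We first prove a converse that holds for every defense. We then construct two defenses, and combine the bounds into the classification.

### 4.1 Preliminary results

**Lemma 3 (Rigidity).** *Let $F$ be positive real and $\mathcal R=\operatorname{range}F_0$.*

1. *$F=\Pi_{\mathcal R}F\Pi_{\mathcal R}$. If $F(\lambda)v=0$ for some $|\lambda|<1$ and a complex vector $v$, then $v\perp\mathcal R$.*
2. *If $FH=0$, then $\mathcal R\perp C\mathcal C$.*
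3. *If $(F_0x,\dots,F_nx)$ is feasible for every $x$, then $\mathcal R\subseteq\mathcal V$.*

*Proof.* If $v^*\Sigma_0v=0$, positivity gives $\Sigma_jv=0$ for all integers $j$. That is, $F_0v=-F_0^\top v$ and $F_jv=F_j^\top v=0$ for $j\ge1$. Hence $\ker F_0=\ker F_0^\top=\mathcal R^\perp$, and all $F_j,F_j^\top$ vanish on this space.

If $F(\lambda)v=0$, the nonnegative harmonic function $\operatorname{Re}v^*Fv$ vanishes at $\lambda$, and therefore at $0$. The preceding observation then gives $F_0v=F(\lambda)v=0$. This proves part 1.

Since $F_0$ is invertible on $\mathcal R$, so is the power series $F$. Thus $FH=0$ implies $\Pi_{\mathcal R}H=0$, which is part 2.

In part 3, $F\equiv VE$ modulo $\lambda^{n+1}$ for a causal $E$. Every $v\in\mathcal R$ equals $Ff$ for a power series $f$. Hence $v\equiv V(Ef)$ modulo $\lambda^{n+1}$, and $v\in\mathcal V$. ∎

The next lemma shows that adaptivity does not help in detecting a shift of bounded energy. The same principle underlies adaptive composition in Gaussian differential privacy [18].

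**Lemma 4 (Adaptive shifts).** *Suppose that under an attack $\tilde z_k=\nu_k+\mu_k$, where $\nu$ is i.i.d. $\mathcal N(0,I)$ and independent of $\omega$, and $\mu_k$ is a function of $(\tilde z_1^{k-1},\omega)$. Let $\mathsf A$ be an event determined by $(\tilde z,\omega)$, on which $\|\mu\|\le\sigma$, and with $\mathbb P_0(\mathsf A)\ge1-\alpha$. Then*
$$
\mathbb P(\mathsf A)\ge\Phi\big(\Phi^{-1}(1-\alpha)-\sigma\big).
$$

*Proof.* Let $\mu'_k=\mu_k$ if $\sum_{i\le k}|\mu_i|^2\le\sigma^2$, and $\mu_k'=0$ otherwise. With an independent standard normal $\nu'$, set
$$
Q=\langle\mu',\tilde z\rangle+(\sigma^2-\|\mu'\|^2)^{1/2}\nu' .
$$
Successive conditioning gives $\mathbb E_0\exp(cQ-c^2\sigma^2/2)=1$ for all real $c$. So $Q\sim\mathcal N(0,\sigma^2)$ under $\mathbb P_0$.

The likelihood ratio of $(\tilde z,\omega)$ is $\exp(\langle\mu,\tilde z\rangle-\|\mu\|^2/2)$, and $\mu=\mu'$ on $\mathsf A$. Hence $\mathbb P(\mathsf A)=\mathbb E_0[1_{\mathsf A}\exp(Q-\sigma^2/2)]$. Among events of probability at least $1-\alpha$, this is minimized by $\{Q\le\sigma\Phi^{-1}(1-\alpha)\}$, which gives the stated value. ∎

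**Lemma 5 (Causal decoupling).** *Let $(g,o)$ be centered, jointly Gaussian sequences, independent of $\xi$. Suppose that $g_k$ is uncorrelated with $o_1^k$ for each $k$, and that the stacked vector $g$ has covariance at most $cI$. If each $b_k$ is a measurable function of $(o_1^k,\xi)$, then for every $D>0$,*
$$
\mathbb E\,\frac{|\langle b,g\rangle|}{D+\|b\|^2}\le\sqrt{2c/D}.
$$

*Proof.* Gram–Schmidt orthogonalization turns $o$ into independent standard normal vectors $\rho_k$, possibly empty, that generate the same filtration. Write $g=E\rho+g'$, with $g'$ independent of $(\rho,\xi)$. The block $(E\rho)_k$ involves only $\rho_i$ with $i>k$. So $(E^\top b)_i$ is a function of $(\rho_1^{i-1},\xi)$.

Integrate out $g'$, and then $\rho_N,\rho_{N-1},\dots$ in turn. For real $\tau$ this gives
$$
\mathbb E\exp\big(\tau\langle b,g\rangle-\tfrac12\tau^2b^\top\operatorname{Cov}(g)\,b\big)=1 .
$$
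Thus $I_\pm=\exp(\pm\tau\langle b,g\rangle-\tau^2c\|b\|^2/2)$ have means at most one. Since $\log x\le x/2$, for $\tau>0$ we have
$$
\tau|\langle b,g\rangle|\le\tau^2c\|b\|^2/2+(I_++I_-)/2 .
$$
The expectation in the statement is therefore at most $\tau c/2+1/(\tau D)$. Take $\tau=\sqrt{2/(cD)}$. ∎

Both of our defenses use the same whiteness test. Define
$$
\hat C_j(x)=\sum_kx_kx_{k-j}^\top,\qquad \operatorname{wh}(x)=|\hat C_0(x)-NI|+\sum_{j\ge1}(1+j)^{-2}|\hat C_j(x)| .
$$
Given a scale $D$, depending on $T$, with $D/\sqrt T\to\infty$, the test requires
$$
\operatorname{wh}(\tilde z)\le(D\sqrt T)^{1/2}. \tag{6}
$$
Since $\mathbb E\operatorname{wh}(z)=O(\sqrt T)$, its false alarm probability tends to zero.

**Lemma 6 (Attacks that pass the whiteness test).** *Suppose there is no unstable zero. Let $\mathcal V'\subseteq\mathcal V$ be a subspace with $G\mathcal V'=0$, and let $\Pi=I-\Pi_{\mathcal V'}$. For each $T$, fix any defense and any attack, and put*
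$$
b=\Pi a,\qquad\Gamma_j=\sum_kb_k(\Pi z_{k-j})^\top,\qquad\Gamma=\sum_{j\ge0}\Gamma_j\lambda^j .
$$
*There are events $\mathsf E_T$, of probability tending to one, with the following property.*

*For infinitely many $T$, choose an outcome in $\mathsf E_T$ that satisfies (6), and a skew-symmetric matrix $\Omega_T$ with range in $\mathcal V\cap\mathcal V'^\perp$. Put*
$$
\hat F=\Omega_T-\Gamma,\qquad Z=D+\|b\|^2+|\hat F_0| .
$$
*Then $|\hat F_j|=O((1+j)^2Z)$ uniformly in $j$. Along a subsequence, $\hat F/Z$ converges coefficientwise to a positive real $F$, and*
$$
\operatorname{range}F_0\subseteq\mathcal V\cap\mathcal V'^\perp,\qquad \|b\|^2/Z\to2\operatorname{tr}F_0,\qquad\limsup\|q\|_T^2/Z\le\mathcal D(F).
$$
*In particular, $F=0$ implies $D/Z\to1$.*

*Proof.* See Appendix A. ∎

Let $\mathcal T=\mathcal V\cap\mathcal V_2^\perp$. Let $\mathcal K$ be the cone of positive real $F$ for which $F_0$ is symmetric with range in $\mathcal T$.

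**Lemma 7 (Dual certificate).** *Suppose there is no unstable zero and $G\mathcal V_2=0$. Then $\kappa<\infty$. For each $\kappa'>\kappa$, there are an integer $m$, a constant $c>0$, and a matrix $\Xi$ of nuclear norm at most one such that the following hold, with*
$$
\Lambda(F)=\operatorname{tr}\big(\Xi^\top\mathbf T_m(\Pi_{\mathcal T}FHM^+)\big).
$$

1. *$\kappa'\Lambda(F)\ge\mathcal D(F)+c\operatorname{tr}F_0$ for all $F\in\mathcal K$.*
2. *$\Lambda(\Omega)=0$ for every skew-symmetric $\Omega$ with range in $\mathcal T$.*
3. *$\operatorname{tr}\big(\Xi^\top\mathbf T_m(E(I-MM^+))\big)=0$ for every strictly causal $E$.*

*Proof.* See Appendix B. ∎

### 4.2 Converse

**Theorem 8 (Converse).** *Suppose there is no unstable zero. If $R\to\infty$ and $R/T\to0$, then*
$$
\liminf\frac{\sqrt R}{T}D_T(R)\ge\gamma\kappa .
$$

*Proof.* We may assume $\kappa>0$. Take $(F,Y)$ admissible in (5) with $\mathcal D(F)>0$, and replace $Y$ by $\Pi_{\mathcal V}Y$. For $\theta>0$, the causal filter $U=(I+\theta F)^{-1}$ satisfies
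$$
\|U\|_\infty\le1,\qquad I-U=\theta UF .
$$
So $(UF,UY)$ is again admissible, and $UF$ is bounded. By dominated convergence, $\mathcal D(UF)\to\mathcal D(F)$ as $\theta\to0$. We may therefore assume $\|F\|_\infty<\infty$.

*Step 1 (The attack).* Fix $0<\sigma<\gamma$. Let $\theta=\sigma/\sqrt R$, $U=(I+\theta F)^{-1}$ and $\mathbf U=\mathbf T_T(U)$. The attacker draws $\zeta_1^T\sim\mathcal N(0,I-\mathbf U\mathbf U^\top)$ in advance. It produces
$$
a=(U-I)r-\theta UYt+\zeta\quad\text{for }k\le T,\qquad a_k=0\quad\text{for }k>T .
$$
The filter $U$ preserves $\mathcal V$ and is the identity on $\mathcal V^\perp$. So $a$ is $\mathcal V$-valued, and Proposition 2 shows that the attack can be implemented. It is a dynamic version of the linear innovation attacks of [19].

*Step 2 (Stealthiness).* By (4) and $FH=YM$, for $k\le T$,
$$
\tilde z=\nu+\mu,\qquad\nu=Uz+\zeta,\qquad\mu=-\theta UY(Ms+t)=-\theta UYe .
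$$
For $k>T$, put $\nu_k=z_k$ and $\mu_k=0$. Then $\nu$ is i.i.d. standard normal and independent of $\omega$. Since $Y$ is strictly causal, $\mu_k$ is a function of $(\tilde z_1^{k-1},\omega)$.

Consider any defense satisfying condition 1 of Definition 1, and let $\mathsf A=\{\text{no alarm},\ \|e\|_T^2\le R\}$. On $\mathsf A$ we have $\|\mu\|\le\sigma$. Lemma 4 gives
$$
\mathbb P(\mathsf A)\ge\Phi(\Phi^{-1}(1-\alpha)-\sigma)>\beta. \tag{7}
$$

*Step 3 (Damage).* We have $a=(\nu-z)+\mu$. The Gaussian vector $(\nu-z)_1^T$ has covariance
$$
2I-\mathbf U-\mathbf U^\top=\theta[\Sigma_{i-j}(F)]+O(\theta^2)
$$
in operator norm. Hence $\|G(\nu-z)\|_T^2$ has mean $\theta T(\mathcal D(F)+o(1))$ and variance $O(\theta^2T)$. Also $\theta T\to\infty$, while $\|G\mu\|=O(1)$ on $\mathsf A$. So on $\mathsf A$,
$$
\|q\|_T^2=\theta T(\mathcal D(F)+o_P(1)).
$$

For the cross term, write $\nu-z=(I-\mathbf U^\top)\nu-z'$ on $k\le T$, where $z'=z-\mathbf U^\top\nu$. The vector $z'$ has covariance $I-\mathbf U^\top\mathbf U=O(\theta)$. It is independent of $(\nu,\omega)$, which determine $e$ and $\mathsf A$. Thus on $\mathsf A$,
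$$
\langle e,q\rangle_T=O_P\big(\theta\sqrt{RT}+\sqrt{\theta R}+\theta R\big)=o_P(\theta T).
$$

These estimates are uniform over defenses. Together with (7), they give $D_T(R)\ge(1-o(1))\,\sigma\mathcal D(F)T/\sqrt R$. Let $\sigma\uparrow\gamma$ and take the supremum over $F$. ∎

### 4.3 Achievability with a persistent watermark

Suppose there is no unstable zero and $G\mathcal V_2=0$. Fix $\kappa'>\kappa$ and $\varepsilon\in(0,1)$, and take $m,\Xi,\Lambda$ from Lemma 7.

**Defense $\mathfrak D_1$:** Use the singular value decomposition to write $\Xi=\Psi W^\top$, where both factors have Frobenius norm at most one. Read their $m$ block rows as the coefficients of polynomial filters $\Psi$ and $W$. Draw a private i.i.d. standard normal vector sequence $\eta$, and set
$$
\delta=(1-\varepsilon)R/T,\qquad e=\sqrt\delta\,W\eta,\qquad \psi_k=\Pi_{\mathcal T}(\Psi\eta)_k\,1_{\{k\ge m\}} .
$$
Raise an alarm unless (6) holds with $D=\sqrt{T/\delta}$ and
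$$
\langle\psi,\tilde z\rangle\ge-\sqrt T\big(\Phi^{-1}(1-\alpha)+\varepsilon\big),\qquad\langle e,G\tilde z\rangle_T\le\sqrt T. \tag{8}
$$

**Theorem 9 (Achievability with a watermark).** *Suppose there is no unstable zero and $G\mathcal V_2=0$. If $R\to\infty$ and $R/T\to0$, then*
$$
\limsup\frac{\sqrt R}{T}D_T(R)\le\gamma\kappa .
$$

*Proof. Step 1 (Nominal behavior).* The effort is at most $R$ with probability tending to one. Conditioning on $\eta$ shows that $\langle\psi,z\rangle/\sqrt T$ converges in law to a centered Gaussian of variance at most one. It also gives $\langle e,Gz\rangle_T=O_P(\sqrt R)=o_P(\sqrt T)$. Hence condition 1 of Definition 1 holds for large $T$. These facts concern only $(z,\eta)$, so they remain true under any attack.

*Step 2 (What the correlation measures).* Fix any sequence of attacks, and use the notation of Lemma 6 with $\mathcal V'=\mathcal V_2$. For any causal $Y$ and $k\ge m$, direct expansion gives
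$$
\mathbb E[\psi_k^\top(Ye)_k]=\sqrt\delta\sum_{0\le j\le i<m}\operatorname{tr}(\Psi_i^\top\Pi_{\mathcal T}Y_{i-j}W_j)=\sqrt\delta\operatorname{tr}\big(\Xi^\top\mathbf T_m(\Pi_{\mathcal T}Y)\big). \tag{9}
$$
By (4) and Lemma 7(3), $\psi_k$ is therefore uncorrelated with $t_1^{k-1}$.

For $k\ge m$, write $\mathbb E[\psi_k(Hs)_{k-j}^\top]=\sqrt\delta\,\Theta_j$. The matrices $\Theta_j$ do not depend on $k$ or $T$, and they vanish for $j\ge m$. They satisfy $\Theta_j\Pi=\Theta_j$, because $\Pi H=H$. Taking $Y=FHM^+$ in (9) gives $\Lambda(F)=\sum_j\operatorname{tr}(\Theta_j^\top F_j)$.

Define
$$
g_k=\psi_k-\sqrt\delta\sum_{0\le j<m}\Theta_jz_{k-j}\quad(k\ge m),\qquad g_k=0\quad(k<m).
$$
Since $r=z+Hs$, the vector $g_k$ is uncorrelated with $(r_1^k,t_1^{k-1})$. These sequences are jointly Gaussian, and $\operatorname{Cov}(g)$ is bounded uniformly in $T$. By Proposition 2, Lemma 5 applies with $o_k=(r_k,t_{k-1})$.

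Now $\langle b,g\rangle=\langle\psi,a\rangle-\sqrt\delta\,(\Lambda(\Gamma)+O_P(\|b\|))$, where the last term accounts for $k<m$. Since $\delta D=\sqrt{\delta T}\to\infty$, we obtain
$$
\delta^{-1/2}\langle\psi,a\rangle=\Lambda(\Gamma)+o_P(D+\|b\|^2). \tag{10}
$$

*Step 3 (Bounding the damage).* Suppose that, for infinitely many $T$, some attack avoids the alarm and causes damage above $\kappa'(\gamma+3\varepsilon)D$ with probability greater than $\beta$.

The event $\langle\psi,z\rangle>\sqrt T(\Phi^{-1}(1-\beta)+\varepsilon)$ has limiting probability less than $\beta$. So we can choose successful outcomes outside this event that lie in $\mathsf E_T$, satisfy $|\langle e,Gz\rangle_T|\le\sqrt T$, and along which the error in (10) is $o(D+\|b\|^2)$.

Let $\Omega_T$ be the skew-symmetric part of $\Pi_{\mathcal T}\Gamma_0\Pi_{\mathcal T}$. By (8), (10) and Lemma 7(2),
$$
\Lambda(\hat F)\le(\gamma+2\varepsilon)D+o(Z),\qquad\langle e,q\rangle_T\le2\sqrt T .
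$$
Pass to a subsequence as in Lemma 6, along which also $D/Z\to\vartheta$. The matrix $\Pi_{\mathcal T}\hat F_0\Pi_{\mathcal T}$ is symmetric, so the limit $F$ lies in $\mathcal K$ by Lemma 3(1). Lemma 7(1) gives
$$
\mathcal D(F)+c\operatorname{tr}F_0\le\kappa'(\gamma+2\varepsilon)\vartheta .
$$
If $\vartheta=0$, then $F=0$, and Lemma 6 gives $\vartheta=1$. Hence $\vartheta>0$, and
$$
\limsup\frac{\text{damage}}D\le\frac{\mathcal D(F)}\vartheta\le\kappa'(\gamma+2\varepsilon).
$$
This is a contradiction. So $(R,\kappa'(\gamma+3\varepsilon)D)$ is achievable for large $T$. Let $\varepsilon\downarrow0$ and $\kappa'\downarrow\kappa$. ∎

**Corollary 10 (Exact tradeoff).** *Suppose there is no unstable zero, $G\mathcal V_2=0$ and $\kappa>0$. If $R\to\infty$ and $R/T\to0$, then*
$$
D_T(R)=(1+o(1))\frac{\gamma\kappa T}{\sqrt R}.
$$
*Moreover,*
$$
J_T=(3+o(1))\Big(\frac{\gamma\kappa T}2\Big)^{2/3}.
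$$

*Proof.* The first formula combines Theorems 8 and 9. The function $R+\gamma\kappa T/\sqrt R$ attains its minimum $3(\gamma\kappa T/2)^{2/3}$ at $R=(\gamma\kappa T/2)^{2/3}$. This gives the upper bound on $J_T$.

For the lower bound, take $R$ with $R+D_T(R)\le J_T+1$. Then $R=O(T^{2/3})$, so Theorem 8 applies to $R+\sqrt T$. Now use $D_T(R)\ge D_T(R+\sqrt T)$. ∎

### 4.4 Achievability without a persistent watermark

A hidden unstable mode of the compensator amplifies a secret at no further cost. It only has to be excited once.

**Defense $\mathfrak D_2$:** Draw $\chi^*$ with law $\mathcal N(0,\sigma^2I)$ on $\mathcal X_u$. Since $\mathcal X_u\subseteq\mathcal C$, we can choose $s_1^n$, linear in $\chi^*$, so that $\chi_{n+1}=\chi^*$. Apply $e_k=Ss_k-L_K\chi_k$ for $k\le n$, and $e_k=0$ afterwards. Raise an alarm unless (6) holds.

**Theorem 11 (Achievability with bounded effort).** *Suppose there is no unstable zero and $G\mathcal V_1=0$. Then $D_T(R)=O(\sqrt T)$ for every fixed $R>0$. If $\mathcal X_u=0$, this also holds for $R=0$.*

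*Proof.* It suffices to show that $(R,D)$ is eventually achievable for every sequence $D$ with $D/\sqrt T\to\infty$. Condition 1 of Definition 1 holds for a small fixed $\sigma$ and large $T$. For condition 2, fix any sequence of attacks and use Lemma 6 with $\mathcal V'=\mathcal V_1$ and $\Omega_T=0$.

By (3), $t=0$ and $\chi_i=E_i\chi^*$ for fixed linear maps $E_i$, with $E_i=A_u^{i-n-1}$ for $i>n$. For $x\in\mathcal X_u$, put $x^{(k)}=A_u^{n+1-k}x$ and
$$
g_k=\sum_{i\le k}(CE_ix^{(k)})^\top z_i-\sigma^{-2}(x^{(k)})^\top\chi^* .
$$
Since $r_i=z_i+CE_i\chi^*$, the variable $g_k$ is uncorrelated with $r_1^k$.

It differs from $\sum_{j\ge0}(CA_u^{-j}x)^\top z_{k-j}$ by a linear function of $(z_1^n,\chi^*)$ whose coefficients decay exponentially in $k$. So $\operatorname{Cov}(g)$ is bounded. Apply Lemma 5 to each entry of $b$, and recall that $C\mathcal X_u\perp\mathcal V_1$. This gives
$$
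\sum_{j\ge0}\Gamma_jCA_u^{-j}x=o_P(D+\|b\|^2). \tag{11}
$$

Suppose condition 2 fails for infinitely many $T$. Choose outcomes in $\mathsf E_T$ with no alarm, damage above $D$ and $\|e\|^2\le\sqrt T$, along which the left side of (11) is $o(D+\|b\|^2)$ for a basis of $\mathcal X_u$. By dominated convergence, the limit $F$ of Lemma 6 satisfies
$$
\sum_{j\ge0}F_jCA_u^{-j}x=0\qquad(x\in\mathcal X_u).
$$

Let $\mathcal R=\operatorname{range}F_0$. Take a complex basis of $\mathcal X_u$ with $A_ux_i\in\varrho_ix_i+\operatorname{span}(x_1,\dots,x_{i-1})$. If $Cx_1,\dots,Cx_{i-1}$ are orthogonal to $\mathcal R$, the last display reads $F(1/\varrho_i)Cx_i=0$. Then $Cx_i\perp\mathcal R$ by Lemma 3(1). By induction $\mathcal R\perp C\mathcal X_u$.

Lemma 6 gives $\mathcal R\subseteq\mathcal V\cap\mathcal V_1^\perp$. Hence $\mathcal R\subseteq\mathcal V_1\cap\mathcal V_1^\perp$, and $F=0$. Then $\|q\|_T^2=o(D)$, so the damage is $o(D)$, a contradiction. ∎

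### 4.5 Classification

**Theorem 12 (Price of security).** *If there is an unstable zero, then $\liminf J_T/T^2>0$. If there is none, the following hold.*

1. *If $G\mathcal V_2\ne0$, then $J_T\asymp T$.*
2. *If $G\mathcal V_2=0$, $G\mathcal V_1\ne0$, and $A_c|_{\mathcal X}$ has no eigenvalue of modulus one, then $0<\kappa<\infty$ and $J_T=(3+o(1))(\gamma\kappa T/2)^{2/3}$.*
3. *If $G\mathcal V_1=0$, then $J_T\asymp\sqrt T$, except that $J_T=0$ in the trivial case $V_q=0$.*

*With no condition on $A_c$, we have $J_T=o(T)$ if and only if there is no unstable zero and $G\mathcal V_2=0$. In that case $J_T=O(T^{2/3})$.*

*Proof.* Three of the lower bounds use the same observation. Suppose that, against every defense, an attack changes the law of $(\tilde z,\omega)$ by at most $(1-\alpha-\beta)/2$ in total variation. Suppose also that it has $\|q\|_T^2>Q_T$ with probability tending to one, uniformly over defenses. Then $J_T\ge Q_T/9$ for large $T$.

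Indeed, suppose $(R,D)$ were achievable with $R+D\le Q_T/9$. With probability greater than $\beta$ there would be no alarm, $\|e\|_T^2\le R$ and $\|q\|_T^2>Q_T$. The damage would then be at least $\|q\|_T(\|q\|_T-2\sqrt R)>Q_T/3\ge D$.

*Unstable zero.* We use the zero-dynamics mechanism of [6,7]. Let $V(1/\varrho)d_0=0$ with $d_0\ne0$, and take $d_k=k\varrho^kd_0$. Stability of $V$ and $V_q$ gives
$$
a_k=O(|\varrho|^k),\qquad q_k=k\varrho^kV_q(1/\varrho)d_0+O(|\varrho|^k).
$$
By (2), $\|q\|_T^2\ge cT^2\|a\|^2$ for some $c>0$ and all large $T$. The same holds, with $c/2$, for the real or the imaginary part of $d$. After scaling, $\|a\|$ is at most a small constant and $\|q\|_T^2$ is at least of order $T^2$. The Kullback–Leibler divergence from the nominal law is $\|a\|^2/2$. By Pinsker's inequality, the observation applies.

*Case 1.* Choose a unit vector $v\in\mathcal V_2$ with $Gv\ne0$. The attacker flips the sign of this component, as in [19], by taking $a_k=-2vv^\top r_k$. Since $v^\top H=0$, we get $\tilde z_k=(I-2vv^\top)z_k$. So $(\tilde z,\omega)$ has exactly its nominal law, while $\|q\|_T^2/T$ tends to a positive constant.

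For the upper bound, take $e=0$ and raise an alarm if $\|\tilde z\|^2>2\mathbb E\|z\|^2$. Outside an event of vanishing probability that depends only on $z$, no alarm implies $\|a\|^2=O(T)$. Proposition 1 then bounds the damage by $O(T)$.

*Case 2.* By Lemma 7 and Corollary 10, we need only show that $\kappa>0$. Drive (3) with an arbitrary $s$ and $t=0$, so that $e=Ms$. Then
$$
\chi_{k+1}=A_c\chi_k+Be_k,\qquad 0=(I-SS^\top)(L_K\chi_k+e_k).
$$
The unobservable subspace of the pair $(A_c,(I-SS^\top)L_K)$ is $\mathcal X$. By hypothesis, the pair induced on $\mathbb R^n/\mathcal X_u$ is detectable. Adding a suitable multiple of the second equation to the first therefore expresses $\chi$ modulo $\mathcal X_u$ as a stable, strictly causal filter of $e$.

The vector $\Pi_{\mathcal V_1}C\chi_k$ depends only on $\chi_k$ modulo $\mathcal X_u$. Hence $\Pi_{\mathcal V_1}H=YM$ with $Y$ stable and strictly causal. A positive multiple of $F=\Pi_{\mathcal V_1}$ is thus admissible in (5). Since $G\mathcal V_1\ne0$, we have $\mathcal D(F)>0$.

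*Case 3.* Theorem 11 gives the upper bound. If $V_q\ne0$, let $d$ be i.i.d. $\mathcal N(0,\theta I)$ on $\mathcal Y\times\mathcal U$, with $\theta=c/\sqrt T$. Then $\tilde z$ is independent of $\omega$, and it is Gaussian with covariance $I+E$, where $E=\theta\,\mathbf T_N(V)\mathbf T_N(V)^\top$. Its divergence from the nominal law is at most $\frac14\operatorname{tr}E^2=O(c^2)$. Meanwhile $\|q\|_T^2/(\theta T)$ tends to a positive constant. For small $c$, the observation applies.

If $V_q=0$, take $e=0$ and never raise an alarm.

The last assertion follows from the first two lower bounds and Theorem 9. ∎

**Remark 13 (Watermarking is necessary in case 2).** In case 2, $D_T(R)\asymp T$ for every fixed $R$. The upper bound is that of case 1. If $D_T(R)/T$ tended to zero along a subsequence, then monotonicity in $R$ would contradict Theorem 8 for a budget that diverges slowly enough.

## 5 Examples

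**Example 1 (A scalar plant).** Let $0<|A|<1$ and $BC\ne0$. Suppose the sensor is compromised, while the command is secret and cannot be altered. Then $\mathcal V=\mathbb R$, $|A_c|<1$, and
$$
G=\frac{LK}{1-A\lambda},\qquad\frac HM=\frac{CB\lambda}{1-A_c\lambda},\qquad\mathcal D(F)=\frac{2L^2K^2}{1-A^2}F(A).
$$
By the Schwarz lemma, the constraint in (5) is $|CB|\,|F(\lambda)|\le|1-A_c\lambda|$ in the unit disc. The positive real function $F=(1-A_c\lambda)/|CB|$ attains equality. Hence, in the normalized coordinates of Section 2,
$$
\kappa=\frac{2L^2K^2(1-AA_c)}{(1-A^2)\,|CB|}.
$$

**Example 2 (All sensors compromised).** Let $A$ be stable, let $\mathcal Y$ be the whole output space, and let $\mathcal U=0$. Every direction is forgeable, and $G=L(I-\lambda A)^{-1}K$. Assume $G\neq0$.

- If all commands are public, then $\mathcal V_2=\mathcal V$ and $J_T\asymp T$.
- If $(A_K,BS)$ is reachable, then $\mathcal V_2=\ker C^\top\subseteq\ker K$, so $J_T=O(T^{2/3})$. This can hold with one secret input and arbitrarily many sensors.
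- Suppose there is one sensor, all commands are secret, and $A_c$ has an eigenvalue of modulus greater than one. Its eigenvector $x$ satisfies $Cx\ne0$, because $A+BL$ is stable. So $\mathcal V_1=0$ and $J_T\asymp\sqrt T$. This extends the observation of [8] from replay attacks to all attacks.

**Example 3 (Trusted sensors).** If only actuators are attacked, as in [1], then $\mathcal Y=0$ and $\mathcal V=0$. So $J_T=O(\sqrt T)$ unless there is an unstable zero.

Suppose instead that $\mathcal U=0$ and the state is observable from the uncompromised sensors. Then there is no unstable zero, and $\mathcal W_n=0$. Every $v\in\mathcal V$ satisfies $AKv=0$, so $Gv=LKv=-B^\top XAKv=0$. Again $J_T=O(\sqrt T)$, and no persistent watermark is needed.

## 6 Conclusion

When the controller and the detector are optimized together against all causal attacks, linear Gaussian systems fall into four classes, with prices of order $\sqrt T$, $T^{2/3}$, $T$ and at least $T^2$. Persistent watermarking improves the order of the price only in the second class. There the optimal damage is asymptotic to $\gamma\kappa T/\sqrt R$, so halving it requires four times the effort.

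Three questions are left open. If $G\mathcal V_2=0$, $G\mathcal V_1\ne0$ and a hidden compensator mode lies on the unit circle, we have not excluded $\kappa=0$. In that event our results only place the price between orders $\sqrt T$ and $T^{2/3}$. The leading constants in the $\sqrt T$ and $T$ classes are not determined. Finally, our alarm is raised at the end of the window, and the optimal constant for sequential alarms may differ.

## Appendix A. Proof of Lemma 6

Put $Z_0=D+\|b\|^2$ and $\hat\Sigma_j=\hat C_j(b)$. Expanding $\Pi\tilde z=\Pi z+b$ gives
$$
\Pi\big(\hat C_j(\tilde z)-\hat C_j(z)\big)\Pi=\Gamma_j+\Gamma_{-j}^\top+\hat\Sigma_j. \tag{12}
$$
We show that three error terms are $o_P(Z_0)$.

The first is $\operatorname{wh}(z)$, whose mean is $O(\sqrt T)$.

The second is $\sum_{j\ge1}(1+j)^{-2}|\Gamma_{-j}|$. Every signal at time $k$ in (1) is a function of $(z_1^k,\omega,\xi)$. Apply Lemma 5 entrywise with $o=z$ and $g_k=\Pi z_{k+j}$, and with $(\omega,\xi)$ in place of $\xi$. This gives $\mathbb E[|\Gamma_{-j}|/Z_0]=O(D^{-1/2})$, uniformly in $j\ge1$.

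The third is the distance from the stacked matrix $(\Gamma_0;\dots;\Gamma_n)$ to the linear space of matrices with feasible columns. The sequence $a-b$ is $\mathcal V$-valued, so it is produced by a causal input to (1). Subtracting that input from $d$ shows that $b$ is the output of (1) with a state $\Delta'$, where $\Delta_k'$ is a function of $(z_1^{k-1},\omega,\xi)$. By Proposition 1 and the stability of $A_K$, we have $\|\Delta'\|_T=O(\|b\|)$.

Let $\mathcal O=(C;CA_K;\dots;CA_K^n)$. For $k\le T$, the vector $(b_k;\dots;b_{k+n})-\mathcal O\Delta_k'$ is feasible. Multiply it by $(\Pi z_k)^\top$ and sum over $k\le T$. The result has feasible columns. It differs from $(\Gamma_0;\dots;\Gamma_n)$ by
$$
\mathcal O\sum_{k\le T}\Delta_k'(\Pi z_k)^\top+O_P(\|b\|),
$$
where the last term accounts for $T<k\le N$. Lemma 5, with the time index shifted by one, shows that the sum is $o_P(Z_0)$.

Choose $\varepsilon_T\to0$ slowly enough that the event $\mathsf E_T$, on which all three errors are at most $\varepsilon_TZ_0$, has probability tending to one. On the chosen outcomes, (6) and (12) give
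$$
|\hat F_0+\hat F_0^\top-\hat\Sigma_0|=o(Z),\qquad|\hat F_j-\hat\Sigma_j|\le(1+j)^2\,o(Z)\quad(j\ge1),
$$
uniformly in $j$. Since $|\hat\Sigma_j|\le\|b\|^2\le Z$, the stated bound on $\hat F_j$ follows.

A diagonal argument gives a subsequence along which $\hat F/Z\to F$ and $\hat\Sigma_j/Z\to\Sigma_j(F)$ for every $j$. The matrices $[\hat\Sigma_{i-j}]$ are Gram matrices, so $F$ is positive real. Also $\|b\|^2/Z=\operatorname{tr}\hat\Sigma_0/Z\to2\operatorname{tr}F_0$.

The columns of $(\Omega_T;0;\dots;0)$ are feasible. By the third estimate, so are those of $(F_0;\dots;F_n)$. Lemma 3(3) and $\Pi F=F$ now give $\operatorname{range}F_0\subseteq\mathcal V\cap\mathcal V'^\perp$.

Finally, $G\mathcal V'=0$ gives $q_k=(Gb)_k$ for $k\le T$. Summing $|(Gb)_k|^2$ over all integers $k$ yields
$$
\|q\|_T^2\le\sum_{i,j}\operatorname{tr}(G_i\hat\Sigma_{j-i}G_j^\top).
$$
Divide by $Z$ and use dominated convergence. ∎

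## Appendix B. Proof of Lemma 7

If $\mathcal T=0$, then $\kappa=0$ and we take $\Xi=0$. Assume $\mathcal T\ne0$.

The set $\mathcal K_1=\{F\in\mathcal K:\operatorname{tr}F_0=1\}$ is convex and compact under coefficientwise convergence, and $\mathcal D$ is continuous on it. Below, $\Omega$ denotes a skew-symmetric matrix with range in $\mathcal T$, and $E$ a strictly causal filter. Define the matrix space
$$
\mathcal L_m=\{\mathbf T_m(\Omega HM^++E(I-MM^+)):\ \Omega,E\}.
$$
Let $p_m(F)$ be the operator-norm distance from $\mathbf T_m(FHM^+)$ to $\mathcal L_m$. The $p_m$ are continuous seminorms, nondecreasing in $m$.

*Step 1 (Removing the truncation).* Let $F\in\mathcal K_1$ and suppose $p=\sup_mp_m(F)<\infty$. We claim that
$$
(F+\Omega)H=YM\quad\text{for some }\Omega\text{ and some strictly causal }Y\text{ with }\|Y\|_\infty\le p. \tag{13}
$$
Since $M^+M=I$, for each $m$ there are $\Omega^{(m)}$ and a strictly causal $Y^{(m)}$ with
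$$
Y^{(m)}M=(F+\Omega^{(m)})H,\qquad|\mathbf T_m(Y^{(m)})|\le p .
$$
Hence $\Omega^{(m)}H_j$ is bounded in $m$ for each $j\le n$.

The map $\Omega\mapsto(\Omega H_1,\dots,\Omega H_n)$ is injective. Indeed, an element of its kernel has range in $\mathcal T\cap(C\mathcal C)^\perp=0$. So $\Omega^{(m)}$ is bounded, and a coefficientwise subsequential limit proves (13).

Moreover $p>0$. Otherwise $(F+\Omega)H=0$, and Lemma 3(2) gives $F_0+\Omega=0$, contradicting $\operatorname{tr}F_0=1$.

*Step 2 (Finiteness of $\kappa$).* By Step 1, the increasing open sets $\{p_m>0\}$ cover $\mathcal K_1$. By compactness, some $p_m$ is bounded away from zero on $\mathcal K_1$. Hence $\mathcal D\le c'p_m$ on $\mathcal K$ for a constant $c'$.

Let $(F,Y)$ be admissible in (5). Since $\Pi_{\mathcal V_2}H=0$, the pair $(\Pi_{\mathcal T}F\Pi_{\mathcal T},\Pi_{\mathcal T}Y)$ is also admissible. Since $G\mathcal V_2=0$, it has the same value of $\mathcal D$. Removing the skew-symmetric part of the constant coefficient leaves an element of $\mathcal K$ with that same value and with $p_m\le1$. Therefore $\kappa\le c'$.

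*Step 3 (Separation).* Let $F\in\mathcal K_1$ and $p=\sup_mp_m(F)$. If $p<\infty$, then (13) gives
$$
\mathcal D(F)=\mathcal D(F+\Omega)\le\kappa p<\kappa'p .
$$
If $p=\infty$, then $\mathcal D(F)<\kappa'p$ is trivial. So the increasing open sets $\{\kappa'p_m>\mathcal D\}$ cover $\mathcal K_1$. By compactness, there are $m$ and $c>0$ with $\kappa'p_m-\mathcal D\ge c$ on $\mathcal K_1$.

The nuclear norm is dual to the operator norm. Hence
$$
p_m(F)=\max_\Xi\ \operatorname{tr}\big(\Xi^\top\mathbf T_m(FHM^+)\big),
$$
where $\Xi$ ranges over the matrices orthogonal to $\mathcal L_m$ with nuclear norm at most one.

The function $\kappa'\operatorname{tr}(\Xi^\top\mathbf T_m(FHM^+))-\mathcal D(F)$ is affine in each argument. It depends on $F$ only through $(F_0,\dots,F_{m-1},\mathcal D(F))$, which ranges over a compact convex set of finite dimension. Von Neumann's minimax theorem therefore gives a single $\Xi$ for which this function is at least $c$ on all of $\mathcal K_1$.

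Part 1 follows by homogeneity, since $\Pi_{\mathcal T}F=F$ on $\mathcal K$. Parts 2 and 3 restate $\Xi\perp\mathcal L_m$. ∎

## References

[1] C.-Z. Bai, F. Pasqualetti, V. Gupta. Data-injection attacks in stochastic control systems: Detectability and performance tradeoffs. *Automatica* 82, 2017. arXiv:1704.00748.

[2] E. Kung, S. Dey, L. Shi. The performance and limitations of ε-stealthy attacks on higher order systems. *IEEE Trans. Automatic Control* 62(2), 2017.

[3] S. Fang, Q. Zhu. Fundamental stealthiness-distortion tradeoffs in dynamical systems under injection attacks: A power spectral analysis. arXiv:2012.02009.

[4] H. Zhou, R. Hu. Optimal design of stealthy attacks in partially observed linear systems: A likelihood-based approach. arXiv:2605.05545.

[5] T. Tanaka, K. Sawada, Y. Watanabe, M. Iwamoto. Covert vehicle misguidance and its detection: A hypothesis testing game over continuous-time dynamics. arXiv:2409.05185.

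[6] F. Pasqualetti, F. Dörfler, F. Bullo. Attack detection and identification in cyber-physical systems. *IEEE Trans. Automatic Control* 58(11), 2013.

[7] T. Sui, Y. Mo, D. Marelli, X. Sun, M. Fu. The vulnerability of cyber-physical system under stealthy attacks. *IEEE Trans. Automatic Control* 66(2), 2021. arXiv:2002.01557.

[8] Y. Mo, B. Sinopoli. Secure control against replay attacks. *Allerton Conference*, 2009.

[9] Y. Mo, S. Weerakkody, B. Sinopoli. Physical authentication of control systems: Designing watermarked control inputs to detect counterfeit sensor outputs. *IEEE Control Systems Magazine* 35(1), 2015.

[10] M. Hosseini, T. Tanaka, V. Gupta. Designing optimal watermark signal for a stealthy attacker. *European Control Conference*, 2016.

[11] A. Naha, A. Teixeira, A. Ahlén, S. Dey. Quickest detection of deception attacks on cyber-physical systems with a parsimonious watermarking policy. arXiv:2201.09389.

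[12] A. Rangi, M. J. Khojasteh, M. Franceschetti. Learning-based attacks in cyber-physical systems: Exploration, detection, and control cost trade-offs. arXiv:2011.10718.

[13] B. Satchidanandan, P. R. Kumar. Dynamic watermarking: Active defense of networked cyber-physical systems. *Proceedings of the IEEE* 105(2), 2017. arXiv:1606.08741.

[14] P. Hespanhol, M. Porter, R. Vasudevan, A. Aswani. Dynamic watermarking for general LTI systems. *IEEE Conference on Decision and Control*, 2017. arXiv:1703.07760.

[15] P. Hespanhol, M. Porter, R. Vasudevan, A. Aswani. Sensor switching control under attacks detectable by finite sample dynamic watermarking tests. arXiv:1909.00014.

[16] G. Bartók, D. P. Foster, D. Pál, A. Rakhlin, C. Szepesvári. Partial monitoring: Classification, regret bounds, and algorithms. *Mathematics of Operations Research* 39(4), 2014.

[17] M. Vidyasagar. *Control System Synthesis: A Factorization Approach*. MIT Press, 1985.

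[18] A. Smith, A. Thakurta. Fully adaptive composition for Gaussian differential privacy. arXiv preprint, 2022.

[19] Z. Guo, D. Shi, K. H. Johansson, L. Shi. Optimal linear cyber-attack on remote state estimation. *IEEE Trans. Control of Network Systems* 4(1), 2017.
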